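# A short proof of Fourier's law for the Bricmont–Kupiainen closure equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bricmont and Kupiainen proved that a closure of the stationary Hopf equations of a three-dimensional anharmonic crystal has a locally unique solution obeying Fourier's law. We give a shorter, self-contained proof. It rests on one van der Corput estimate, a power-counting rule and a single contraction. The admissible temperature difference turns out to be independent of the anharmonicity.

## 1. The result

### 1.1 The equations

Let $\omega=-\Delta+m^2$ on $\mathbb Z_{2N}\times\mathbb Z^2$, with symbol $\omega(k)=m^2+2\sum_j(1-\cos k^{(j)})$. We assume $m^2>6$. This is the pinning condition of [BK]: for signs $s_i$, the sum $\sum_{i=1}^4s_i\omega(k_i)$ stays away from $0$ unless $\sum s_i=0$.

The baths sit on the planes $x^{(1)}=b\in\{0,N\}$, at temperatures $\Theta(0)=T_1$ and $\Theta(N)=T_2$. Let $\Gamma$ be $\gamma$ times the indicator function of these planes.

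The unknowns are real kernels $Q=Q^{\mathsf T}$, $P=P^{\mathsf T}$, $J=-J^{\mathsf T}$, invariant under transverse translations. Put $u=\cos(\omega t)Q-\omega^{-1}\sin(\omega t)J$ and $u_0=\omega^{-2}\cos\omega t$. For $a=1,2$ define, as an Abel limit,
$$\mathcal N_a(x,y)=18\int_0^\infty\! dt\sum_{x'}u(x,x')^2\big[\dot u(x,x')\,\partial_t^{a-1}u_0(y,x')-\dot u_0(x,x')\,\partial_t^{a-1}u(y,x')\big].$$
In components, the closure equation [BK, (4.9)–(4.10)] reads
$$\begin{aligned}
&2P=\{\omega^2,Q\}+[J,\Gamma]-\lambda^2(\mathcal N_1+\mathcal N_1^{\mathsf T}),\\
&[Q,\omega^2]+\{\Gamma,J\}+\lambda^2(\mathcal N_1-\mathcal N_1^{\mathsf T})=0,\\
&[\omega^2,J]+\{\Gamma,P\}-2\Gamma\Theta-\lambda^2(\mathcal N_2+\mathcal N_2^{\mathsf T})=0.
\end{aligned}\tag{1}$$
Formula (4.13) of [BK] misprints $Q\omega^2$ as $\omega^2Q$, which flips the commutator in their (4.19). We use the sign dictated by (4.10). It gives the signs used in the linear analysis of [BK, §10].

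### 1.2 Notation

Let $dk$ be normalized Haar measure on $\mathbb K=\frac\pi N\mathbb Z_{2N}\times\mathbb T^2$. Let $p=\pi n/N$ with $-N<n\le N$. We identify $p$ with $(p,0,0)$, add indices modulo $2N$, and put $\langle n\rangle=1+|n|$. Write kernels as
$$X(x,y)=\int e^{ik(x-y)}X(y^{(1)},k)\,dk,\qquad X(y,k)=\sum_pe^{ipy}X_p(k).$$
We also write $\{\cdot\}_p$ for the Fourier coefficient in $y$.

Left multiplication by the operator $\omega$ multiplies $X_p(k)$ by $\omega=\omega(k)$. Right multiplication multiplies it by $\omega'=\omega(k-p)$. Also $X^{\mathsf T}_p(k)=X_p(p-k)$. Set
$$d=1-e^{-ip},\qquad \sigma=\omega+\omega',\qquad \bar\omega^2=\tfrac12(\omega^2+\omega'^2).$$
The local equilibrium and the two currents of [BK] are
$$Q_0(T,A)_p=\Big\{\frac{T}{\bar\omega(\bar\omega-A)}\Big\}_p,\qquad (j,j')_p=\int e^{-ik^{(1)}}\sigma J_p\,\Big(1,\ \bar\omega^{-1}-\!\int\bar\omega^{-1}dk\Big)dk .$$

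Up to absolute constants, their norm $\|X\|_S$ is the least $K$ such that $N\|X_0\|_{C^\alpha}\le K$ and
$$N^2d\,X_p=X'_p+N^{\alpha/2}d\,X''_p+|n|^{-1/2}X'''_p\qquad(p\ne0),\tag{2}$$
with $\|X'\|_{C^\alpha},\|X''\|_{C^\alpha},\|X'''\|_\infty\le K$. The Hölder norms are taken in $(p,k^{(1)})$, separately on even and odd $n$. All functions are continuous in $k$. For scalar $X$, put $\|X\|_E=|X_0|+\|dX\|_S$.

### 1.3 Statement

Fix $m$, $\bar T=\frac12(T_1+T_2)>0$ and $0<\alpha\le1/144$. Constants $C,c$ depend only on these. Let $\delta=|T_1-T_2|$. Let $\gamma=\gamma_N\le N^{-1/2}$ with $N\gamma_N\to\infty$.

**Theorem.** *There are $\lambda_0,\delta_0,c_0>0$ such that, for $0<\lambda<\lambda_0$, $\delta\le\delta_0$ and $N\ge N(\lambda)$, the system (1) has a solution with $Q=Q_0(T,A)+r$ and the following properties. Here $o_N\to0$ as $N\to\infty$ for fixed $\lambda$.*

(a) $\|T-T^{\rm lin}\|_E+\|A\|_E\le C\delta(\delta+o_N)$, *where* $T^{\rm lin}(y)=T_1+(T_2-T_1)|y|/N$. *Also* $\|J\|_S+\|r\|_S\le C\lambda^{-3}\delta$.

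(b) *There is a real $2\times2$ matrix $\kappa$, independent of $p$ and $\delta$, with $\|\kappa\|\le C\lambda^{-2}$ and $\|\kappa^{-1}\|\le C\lambda^2$, such that*
$$(j,j')=\kappa\,[-d(T,TA)+z],\qquad\|z\|_S\le C\delta(\delta+o_N).$$

(c) *Every solution with $\|T-\bar T\|_E+\|A\|_E+\lambda^2(\|J\|_S+\|r\|_S)\le c_0$ has the same $Q,J,P$.*

To recover the Theorem of [BK, §8], take $\gamma=N^{-1+\alpha/4}$, any $\tau=\tau(\lambda)\le\lambda^2$, $\delta<\tau$, and $N$ so large that $o_N\le\tau$. In their notation, $t=-dT$, $a=-dA$, $s=-d(TA)$ and $\tilde t=-d(T-T^{\rm lin})$.

- By (a), $T_0-\bar T$, $\|\tilde t\|_S$, $A_0$ and $\|a\|_S$ are $O(\tau^2)$, hence also $O(\lambda^2\tau)$.
- Part (b) is their Fourier law. Our $\kappa$ is constant, so it is Hölder and invertible at every $p$. The remainder $\kappa z$ is $O(\tau^2)$, with a constant proportional to $\|\kappa\|$. This factor is present in [BK] too: their proof gives the form (b) with $\|z\|_S\le C\lambda^2\tau$ (Proposition 11.4).
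- Uniqueness in [BK] holds in small balls (Proposition 11.1). The set in (c) contains those balls and our solution.

### 1.4 Previous work and what is new

The only proof I know of is that of [BK], summarized in [BK2]. Later work such as [BK3], and the work reviewed in [GLM], concerns the kinetic equation instead. The proof in [BK] analyses the singularities of the resonant manifolds, estimates the production of phonon number term by term, and solves three nested fixed-point problems.

Three changes shorten the argument.

1. We attach the position of a kernel $X(x,y)$ to $y$ rather than to the midpoint. The cubic term becomes a pointwise product followed by a Fourier multiplier, and the nonlinear estimates reduce to power counting.
2. One density bound controls all resonant integrals, including the principal values.
3. We treat the fluxes from the baths as Lagrange multipliers. One contraction then suffices.

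The $\lambda$-independent $\delta_0$ and the wider range of $\gamma$ are by-products.

From [BK] I keep the two-parameter equilibria, the symmetrization (11), the quadratic form (13) and the splitting at $|p|\sim\lambda^2$. None of their results is assumed. Collisional invariants were classified by Spohn [S]; we give an elementary proof for our $\omega$. Lattice collision operators are treated by dispersive estimates in [LMS]. Weighted supremum norms in Fourier space are used in [LS, CK]. Contracting a strong ball in a weak norm is Kato's device, and §7 uses McShane's extension formula.

Throughout,
$$\ell=\lambda^{-2},\qquad\epsilon=\ell/N,\qquad\beta=1/72,\qquad N\ge\lambda^{-8}.$$
"Smooth" means smooth on the full torus, with bounds independent of $N$ and $\lambda$.

## 2. The collision integral

Let $H$ be the $\beta$-Hölder space on $\mathbb K$ for the metric
$$\operatorname{dist}(k,\tilde k)=\ell|k^{(1)}-\tilde k^{(1)}|+|k^{(2)}-\tilde k^{(2)}|+|k^{(3)}-\tilde k^{(3)}|.$$
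This section holds uniformly for $\ell\ge1$, and $\ell=1$ gives the usual space $C^\beta$.

Fix signs $s_i$, $k\in\mathbb K$ and $e\in\mathbb R$. Put $k_3=k-k_1-k_2$, $\omega_i=\omega(k_i)$, $\Omega=\sum_{i\le3}s_i\omega_i+e$, and
$$I(f_1,f_2,f_3)(k,e)=\int\frac{f_1(k_1)f_2(k_2)f_3(k_3)}{\Omega+i0}\,dk_1dk_2 .$$

**Lemma 1.** *Let $\mathsf E$ be a Borel set of values of $(k_1^{(2)},k_2^{(2)})$. The image of $1_{\mathsf E}\,dk_1dk_2$ under $\Omega$ has a density bounded by $C|\mathsf E|^{1/3}$.*

*Proof.* Let $\rho_a$ be the law of $\cos a_1+\cos a_2+\cos(a-a_1-a_2)$ for uniform $a_1,a_2$. Substituting $a_{1,2}=s\pm h$ gives
$$\hat\rho_a(t)=\frac1{2\pi}\int_{\mathbb T} \mathrm J_0(2t\cos s)\,e^{it\cos(a-2s)}ds,$$
where $\mathrm J_0$ is the Bessel function. Let $t\ge1$. Since $|\mathrm J_0(x)|\le C|x|^{-1/2}$, the set $|\cos s|\le t^{-1/4}$ contributes $O(t^{-5/8})$.

Elsewhere use $\mathrm J_0(x)=\sum_\pm c_\pm|x|^{-1/2}e^{\pm i|x|}+O(|x|^{-3/2})$. The error contributes $O(t^{-1})$. The amplitudes have supremum and variation $O(t^{-3/8})$. The phases $\varphi=\cos(a-2s)\pm2\cos s$ satisfy $\varphi''+\varphi=-3\cos(a-2s)$, so $\sum_{j=1}^4|\varphi^{(j)}|\ge6$. Van der Corput's lemma [St, Ch. VIII] therefore gains $t^{-1/4}$.

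Thus $|\hat\rho_a(t)|\le C(1+|t|)^{-5/8}$. By Hausdorff–Young, $\|\rho_a\|_{5/2}\le C$.

Now fix the first components of $k_1,k_2$. Shifts by $\pi$ absorb the signs. So $\Omega/2$ is a constant plus two independent variables with laws $\rho_a,\rho_{a'}$, one for each transverse direction. Restricting to $\mathsf E$ replaces $\rho_a$ by some $\rho\le\rho_a$ of mass $|\mathsf E|$. Finally,
$$\|\rho*\rho_{a'}\|_\infty\le C\|\rho\|_{5/3}\le C\|\rho\|_1^{1/3}\|\rho\|_{5/2}^{2/3}.\qquad\square$$

**Lemma 2.** *The following hold, also with the $f_i$ permuted.*

(i) $|I|\le C\|f_1\|_H\|f_2\|_H\|f_3\|_\infty$.

(ii) $|I(k,e)-I(\tilde k,\tilde e)|\le C(\operatorname{dist}(k,\tilde k)+|e-\tilde e|)^\beta\prod\|f_i\|_H$.

(iii) *For bounded $f_i$, the limit $I(k,\pm\omega')$ exists in $L^2(dk)$ and has norm at most $C\|f_1\|_2\|f_2\|_\infty\|f_3\|_\infty$.*

(iv) *For smooth $f_1,f_2$, the map $K:f_3\mapsto I(k,\pm\omega')$ is bounded from $L^\infty$ to $C^\beta$. For each $\theta>0$ we can write $K=K'+K''$, where $K''$ has norm at most $\theta$ on $L^2$ and on $L^\infty$, and $K'$ has a kernel smooth in $(p,k,k_3)$, with bounds depending on $\theta$.*

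*Proof.* Split $(x+i0)^{-1}=-i\int_0^\infty e^{itx}dt$ smoothly into dyadic time scales, as $\sum_{R=1,2,4,\dots}\phi_R(x)$. Then $\phi_1$ is smooth. For $R\ge2$ we have $\phi_R(x)=\frac{d}{dx}\psi(Rx)$ with $\psi$ Schwartz. With the Abel factor present, $\psi$ stays in a bounded set of Schwartz functions. So the summable bounds below also justify the limit.

Let $I_R$ be the piece of $I$ at scale $R$. Lemma 1 gives $|I_R|\le C\prod\|f_i\|_\infty$.

Suppose that all $|f_i|\le1$ and that the $k^{(2)}$-derivatives of $f_1,f_2$ are $O(R^{3/4})$. We claim that
$$|I_R|\le CR^{-1/48}=CR^{-3\beta/2}.\tag{3}$$
The derivative $\partial=\partial/\partial k_1^{(2)}-\partial/\partial k_2^{(2)}$ leaves $k_3$ fixed, and $\partial\Omega=2s_1\sin k_1^{(2)}-2s_2\sin k_2^{(2)}$. Cut off smoothly to the set $|\partial\Omega|\le2R^{-1/8}$. It has measure $O(R^{-1/16})$, so by Lemma 1 it contributes $O(R^{-1/48})$. In the rest, write $\phi_R(\Omega)=\partial[\psi(R\Omega)]/\partial\Omega$ and integrate by parts. The result is at most $CR^{7/8}\int|\psi(R\Omega)|\le CR^{-1/8}$. This proves (3).

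For $\|f\|_H\le1$, mollify in $k^{(2)}$ at scale $R^{-3/4}$. This splits $f$ into a regular part, as required for (3), and a remainder of size $R^{-3\beta/4}$. Splitting $f_1$ and $f_2$ gives
$$|I_R|\le CR^{-3\beta/4}\|f_1\|_H\|f_2\|_H\|f_3\|_\infty,\tag{4}$$
which proves (i). If we split all three functions, each term has two regular factors or two remainders. Hence $|I_R|\le CR^{-3\beta/2}\prod\|f_i\|_H$.

For (ii), normalize the $f_i$ and let $h\le1$ be the total displacement of $(k,e)$. The scales $R>h^{-2/3}$ contribute $O(h^\beta)$. At each other scale, the change in $f_3$ costs $Ch^\beta R^{-3\beta/4}$ by (4), and the change in $\Omega$ costs $CRh$ by Lemma 1. These sum to $O(h^\beta+h^{1/3})$.

For (iv), (3) applies directly. Integrating over $k_2,k_3$ puts the displacement on the smooth function $f_1$, and the same summation gives the $C^\beta$ bound. Let $K''$ be the sum over $R>R_0$. It is small on $L^\infty$. Its transpose has the same form, so $K''$ is also small on $L^1$, and hence on $L^2$.

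For (iii), let $u_i(t,x)=\int e^{ikx+is_i\omega t}f_i\,dk$. Pairing $I(k,s_4\omega')$ with $f_4(p-k)$ gives
$$-i\int_0^\infty dt\sum_xe^{-ipx}u_1u_2u_3u_4.$$
By Cauchy–Schwarz and dominated convergence, it suffices to show that $\|u_1u_2\|_{L^2_{t,x}}\le C\|f_1\|_2\|f_2\|_\infty$.

Insert a wide Gaussian in $t$ and expand the square. We obtain the integral of $f_1(k_1)f_2(k_2)\overline{f_1(k_3)f_2(k_4)}$ over $k_1+k_2=k_3+k_4$, against a positive approximate delta function of the energy. Use $2|f_1(k_1)f_1(k_3)|\le|f_1(k_1)|^2+|f_1(k_3)|^2$, and apply Lemma 1 with $k_1$ or $k_3$ fixed. $\square$

## 3. Power counting

Put $\chi=d/(\lambda^2+d)$. Let $\zeta_n=\chi/\epsilon$ for $n\neq0$, and $\zeta_0=1$. Since $\operatorname{Re}d\ge0$, we have $|\chi|\asymp\min(1,\ell|p|)$, and $\chi$ is $\ell$-Lipschitz. As $\epsilon\le N^{-3/4}$,
$$|\zeta_n|\asymp\min(\langle n\rangle,\epsilon^{-1})\ge c\langle n\rangle^{3/4},\qquad|\zeta_n-\zeta_{n-n'}|\le C|\zeta_{n'}|.\tag{5}$$

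For a sequence $F_n$ of functions of $k$, set
$$\|F\|_*=\sup_n\|F_n\|_H+\sup_{n\equiv n'\ (2)}\frac{\|F_n-F_{n'}\|_\infty}{\vartheta(n,n')},\qquad\vartheta(n,n')=|\ell(p-p')|^\beta+\langle n\rangle^{-1/2}+\langle n'\rangle^{-1/2}.$$
For $j=0,1,2$ and $q=2,\infty$, the *strong* and *weak norms of order $j$* are
$$\|X\|_{(j)}=\epsilon^{-j}\|\zeta^{2-j}X\|_*,\qquad|X|_{(j),q}=\epsilon^{-j}\sup_n\langle n\rangle^{-1/8}|\zeta_n|^{2-j}\|X_p\|_q .$$
Profiles will have order 0, currents order 1 and boundary sources order 2.

Call a family $\mathcal T_{\mathbf p}$ of linear or trilinear maps, with one momentum $p_l$ per argument, *admissible* if for each $i$
$$\begin{aligned}
&\|\mathcal T_{\mathbf p}(f)\|_H\le C\textstyle\prod_l\|f_l\|_H,&&\|(\mathcal T_{\mathbf p}-\mathcal T_{\mathbf p'})(f)\|_\infty\le C|\ell(\mathbf p-\mathbf p')|^\beta\textstyle\prod_l\|f_l\|_H,\\
&\|\mathcal T_{\mathbf p}(f)\|_\infty\le C\|f_i\|_\infty\textstyle\prod_{l\ne i}\|f_l\|_H,\quad&&\|\mathcal T_{\mathbf p}(f)\|_2\le C\|f_i\|_2\textstyle\prod_{l<i}\|f_l\|_H\prod_{l>i}\|f_l\|_\infty .
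\end{aligned}$$
A trilinear family acts on sequences by
$$\mathcal T(X_1,X_2,X_3)_p=\sum_{p_1+p_2+p_3=p}\mathcal T_{\mathbf p}(X_{1,p_1},X_{2,p_2},X_{3,p_3}).$$

Products, smooth multipliers, $\chi$, transposition and integrals against smooth kernels are admissible. By Lemma 2, so are
$$I(f_1,f_2,f_3)(k,\pm\omega')\qquad\text{and}\qquad I(f_1,f_2,\omega^{-1})(k,\pm\omega')\,f_3(p-k).\tag{6}$$

Linear admissible maps are bounded in all our norms. No continuity is needed at $n=0$, since $\vartheta\ge1$ there. It follows that, up to constants, the norms increase with $j$. Multiplication by $\chi$ or by $d=(\lambda^2+d)\chi$ raises the order by one, up to order 2.

**Lemma 3 (orders add).** *If $\mathcal T$ is admissible and $j=\min(2,j_1+j_2+j_3)$, then for each $i$*
$$\|\mathcal T(X)\|_{(j)}\le C\prod_l\|X_l\|_{(j_l)},\qquad|\mathcal T(X)|_{(j),2}\le C|X_i|_{(j_i),2}\prod_{l<i}\|X_l\|_{(j_l)}\prod_{l>i}|X_l|_{(j_l),\infty}.$$

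*Proof.* We may assume $\sum j_l\le2$. In terms of $F_l=\epsilon^{-j_l}\zeta^{2-j_l}X_l$, the convolution carries the weight $\zeta_n^{2-j}/\prod_l\zeta_{n_l}^{2-j_l}$. By (5),
$$\zeta_n=\zeta_{n_3}+O(|\zeta_{n_1}|+|\zeta_{n_2}|),\qquad\zeta_n^2=\sum_l\zeta_{n_l}^2+O\Big(\sum_{l<l'}|\zeta_{n_l}\zeta_{n_{l'}}|\Big).$$
The possible orders are $(0,0,0)$, $(0,0,1)$, $(0,0,2)$ and $(0,1,1)$. In each case, up to permutations, the weight is a sum of main terms $\zeta_{n_1}^{-2}\zeta_{n_2}^{-2}$ and errors $O(|\zeta_{n_1}^2\zeta_{n_2}\zeta_{n_3}|^{-1})$. Now use
$$\langle\cdot\rangle^{-3/4}*\langle\cdot\rangle^{-3/4}\le C\langle\cdot\rangle^{-1/2},\qquad\langle\cdot\rangle^{-3/2}*\langle\cdot\rangle^{-1/2}\le C\langle\cdot\rangle^{-1/2}.$$
The errors contribute $O(\langle n\rangle^{-1/2})$ in $H$, which is bounded in $\|\cdot\|_*$. A main term is bounded in $H$, and its values at $n\equiv n'$ differ in $L^\infty$ by at most
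$$C\sum_{n_1,n_2}|\zeta_{n_1}\zeta_{n_2}|^{-2}\vartheta(n-n_1-n_2,\,n'-n_1-n_2)\le C\vartheta(n,n').$$

In the weak norms the weight acquires the factor $(\langle n_1\rangle\langle n_2\rangle\langle n_3\rangle/\langle n\rangle)^{1/8}$. The main terms remain summable because $\langle n_3\rangle\le\langle n\rangle\langle n_1\rangle\langle n_2\rangle$. The errors remain summable because $\langle\cdot\rangle^{-5/8}$ is square summable. $\square$

## 4. The structure of the equation

Combine the unknowns into $f=Q+2i\sigma^{-1}J$. Then $Q=\frac12(f+f^{\mathsf T})$ and $iJ=\frac\sigma4(f-f^{\mathsf T})$. We allow complex $Q,J$ until the end of §6.

Let $W_s=Q+is\omega^{-1}J$. The symbol of $u$ is $\frac12\sum_{s=\pm}e^{is\omega t}W_s$. Hence
$$(\mathcal N_a)_p(k)=\frac98\sum_{\mathbf s}\int\frac{s_3\omega_3\,(is_4\omega_4)^{a-1}}{\Omega+i0}\big\{W_1W_2(\omega_3^{-2}W_4-\omega_4^{-2}W_3)\big\}_p\,dk_1dk_2,\tag{7}$$
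where $k_3=k-k_1-k_2$, $k_4=p-k$, $\Omega=\sum_{i\le4}s_i\omega_i$ and $W_i=W_{s_i}(y,k_i)$. All the $W_i$ are evaluated at the same $y$. Up to smooth multipliers, (7) is a sum of the admissible maps (6).

The first equation of (1) defines $P$. The other two are the antisymmetric and symmetric parts of
$$-\ell d\,v_pf+\mathcal C(f)+\mathcal B(f)=0,\tag{8}$$
where
$$\mathcal C=\frac i\sigma(\mathcal N_1-\mathcal N_1^{\mathsf T})-\frac2{\sigma^2}(\mathcal N_2+\mathcal N_2^{\mathsf T}),\qquad\mathcal B=\frac\ell{\sigma^2}\big(i\sigma\{\Gamma,J\}+2\{\Gamma,P\}-4\Gamma\Theta\big).$$
Here $v_p=i(\omega-\omega')/d=2e^{ip/2}\sin(k^{(1)}-p/2)$ is smooth, and $v:=v_0$ is odd in $k$.

**Coordinates.** Give $L^2$ the inner product $\langle f,g\rangle=\int\omega^4\bar fg\,dk$. Let $\Pi$ be the orthogonal projection onto $\operatorname{span}\{\omega^{-2},\omega^{-3}\}$. The equilibria satisfy
$$\frac T{\omega(\omega-A)}=T\omega^{-2}+TA\,\omega^{-3}+O(A^2).$$
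By the inverse function theorem in two variables, those near $\bar T\omega^{-2}$ form an analytic graph
$$\mathcal E(U)=\bar T\omega^{-2}+U+\mathcal R(U),\qquad U\in\operatorname{Ran}\Pi,\quad\Pi\mathcal R=0,\quad\mathcal R=O(|U|^2).$$
Our unknown is $g=U+h$, with $U=\Pi g$, defined by
$$f=\bar T\omega^{-2}+g+(1-\chi)\mathcal R(U)=\mathcal E(U)+w,\qquad w=h-\chi\mathcal R(U).\tag{9}$$
Put $\|g\|=\|U\|_{(0)}+\|h\|_{(1)}$. Define $|g|_q$ in the same way from the weak norms.

A *slow field* is a sequence $\{G(U(y);p,k)\}_p$, with $G$ analytic in $U$ and smooth in $(p,k)$. Its power series converges in the norms of order 0, by Lemma 3. If $G$ vanishes at $p=0$, it is $d$ times a slow field.

An *expression of order $j$* is a finite sum of terms built from slow fields and $h$, using admissible linear maps and at most one admissible trilinear map. Each term must contain at least $j$ factors $h$, $d$ or $\chi$.

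Let $\mathcal F$ have order $j$, with $\mathcal F(0)=0$. For small $\|g\|$ and $|\tilde g|_\infty$, Lemma 3 gives
$$\|\mathcal F(g)\|_{(j)}\le C\|g\|,\qquad|\mathcal F(g)-\mathcal F(\tilde g)|_{(j),2}\le C|g-\tilde g|_2.\tag{10}$$
For the second bound, telescope with $g$ to the left of the difference and $\tilde g$ to the right. If the linear part of $\mathcal F$ is subtracted, the two bounds gain the factors $\|g\|$ and $\|g\|+|\tilde g|_\infty$ respectively.

**Lemma 4.** *The expressions $J$ and $\mathcal C(f)$ have order 1, and $\Pi\mathcal C(f)$ has order 2. Also*
$$P=P_{\rm eq}(U)+\tfrac12[J,\Gamma]+(\text{order }1),\qquad P_{\rm eq}(U)=\omega^2\mathcal E(U)-\lambda^2\Phi(U;0,k),$$
*where $\Phi$ defines a slow field and vanishes when $A=0$.*

*Let $L_p$ be the linearization of $\mathcal C$ at $\bar T\omega^{-2}$. Then $L_p$, $d^{-1}L_p\Pi$, $d^{-1}\Pi L_p$ and $d^{-2}\Pi L_p\Pi$ are admissible on $p\ne0$.*

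*Proof.* Since $\mathcal E$ is even in $k$, the difference $\mathcal E^{\mathsf T}-\mathcal E$ is $d$ times a slow field. So $J$, $Q-\mathcal E$ and $W_s-\mathcal E$ have order 1.

Let $\bar s=\sum_{i\le4}s_i$. Averaging over the labels $1,2,3$ gives
$$\operatorname{Av}\frac{s_3(\omega_3-\omega_4)}{\Omega+i0}=\frac{\Omega-\bar s\omega_4}{3(\Omega+i0)}=:\frac{\mu_{\mathbf s}}3.\tag{11}$$
If $\bar s=0$, then $\mu_{\mathbf s}=1$, because $\{\Omega=0\}$ is a null set. Otherwise $|\Omega|\ge c$. So $\mu_{\mathbf s}$ is a smooth function of the $\omega_i$, and $\mu_{-\mathbf s}=\mu_{\mathbf s}$.

*Equilibria.* Up to order 1, we may put $W_s=\mathcal E$ in (7). We have
$$\omega_3^{-2}\mathcal E_4-\omega_4^{-2}\mathcal E_3=\tfrac AT\mathcal E_3\mathcal E_4(\omega_4^{-1}-\omega_3^{-1}).$$
So (11) turns (7) into
$$\frac38\sum_{\mathbf s}\int(is_4\omega_4)^{a-1}\frac{\mu_{\mathbf s}}{\omega_4}\Big\{\frac AT\mathcal E_1\mathcal E_2\mathcal E_3\mathcal E_4\Big\}_p\,dk_1dk_2 .$$
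For $a=2$ the summand is odd in $\mathbf s$, and the sum vanishes. For $a=1$ we get a slow field $\{\Phi(U;p,k)\}_p$, with $\Phi(U;0,k)$ even in $k$. Hence $\mathcal N_2$ and $\mathcal N_1-\mathcal N_1^{\mathsf T}$ have order 1. This gives the claims on $\mathcal C$ and $P$.

*Conservation laws.* The projection $\Pi\mathcal C$ is determined by the two moments
$$\int\omega^a\mathcal C\,dk=\frac i2\int\frac{\omega^a-\omega'^a}\sigma(\mathcal N_1-\mathcal N_1^{\mathsf T})\,dk-2\int\frac{\omega^a+\omega'^a}{\sigma^2}\mathcal N_2\,dk,\qquad a=1,2.$$
Modulo $d$ times an expression of order 1, this equals $-\int\omega'^{\,a-2}\mathcal N_2\,dk$. For $a=2$ the last integral vanishes, since its integrand is antisymmetric under $3\leftrightarrow4$.

For $a=1$, exchange $3\leftrightarrow4$ in the first term of (7) and use (11). This gives
$$\Psi_p:=-\int\omega'^{-1}\mathcal N_2\,dk=\frac{3i}8\sum_{\mathbf s}\int\frac{s_4\mu_{\mathbf s}}{\omega_4^2}\{W_1W_2W_3\}_p\,dk_1dk_2dk_3 .$$
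Express $W_s$ through $f$ and $f^{\mathsf T}$, and change variables in the transposed factors. Then
$$\Psi_p=\sum_{p_1+p_2+p_3=p}\int M(\mathbf p,\mathbf k)\prod_{l=1}^3f_{p_l}(k_l)\,dk_l,$$
where $M$ is smooth and $M(-\mathbf p,-\mathbf k)=M(\mathbf p,\mathbf k)$.

At zero momentum $W_s(k)=f(sk)$, so the terms $\mathbf s$ and $-\mathbf s$ cancel. Thus $M(0,\mathbf k)=0$, and $M=\sum_ld(p_l)M_l$ with $M_l$ smooth.

Insert $f=\mathcal E+w$. Every term containing $w$ also contains a factor $d$, so it has order 2. In the term $\mathcal E\mathcal E\mathcal E$ we may replace $M$ by its even part in $\mathbf k$. That part is also even in $\mathbf p$, so it vanishes to second order at $\mathbf p=0$. It therefore supplies two factors $d$.

Finally, take linear parts in these formulas; the linear part of $w$ is $h$. Terms of $\mathcal C$ without $w$ contain a factor $d$. All terms of $\Pi\mathcal C$ contain one, and those without $w$ contain two. This proves the last assertion. $\square$

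## 5. The linear problem

### 5.1 The spectral gap

For translation-invariant $f$,
$$\mathcal C=-\frac1{2\omega^2}\big[(\mathcal N_2-i\omega\mathcal N_1)(k)+(\mathcal N_2+i\omega\mathcal N_1)(-k)\big].$$
In (7), the first term selects $s_4=-1$ and the second selects $s_4=+1$. Substitute $k_i\to s_ik_i$, and reverse all signs in the second term. The principal values cancel, leaving
$$\mathcal C=\frac{9\pi}{4\omega}\sum_{\mathbf s:\,s_4=-1}\int\delta(\Omega)\,s_3\omega_3f_1f_2(\omega_3^{-2}f_4-\omega_4^{-2}f_3)\,dk_1dk_2,$$
with $f_i=f(k_i)$, $k_4=k$ and $\sum s_ik_i=0$.

Linearize, and relabel the three resonant sign patterns. With $L=L_0$, $k_1+k_2=k_3+k_4$ and $\Omega=\omega_1+\omega_2-\omega_3-\omega_4$, we find
$$L(\omega^{-3}\varphi)=\frac{9\pi\bar T^2}{4\omega}\int\frac{\delta(\Omega)}{\prod\omega_i^2}(\varphi_4+\varphi_3-\varphi_1-\varphi_2)\,dk_1dk_2.\tag{12}$$
Hence $L$ is self-adjoint, it vanishes on $\operatorname{Ran}\Pi$, and
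$$\langle\omega^{-3}\varphi,L\,\omega^{-3}\varphi\rangle=\frac{9\pi\bar T^2}{16}\int\frac{\delta(\Omega)}{\prod\omega_i^2}|\varphi_1+\varphi_2-\varphi_3-\varphi_4|^2.\tag{13}$$
Write $L=\nu+K_0$. The multiplier $\nu(k)$ comes from $\varphi_4$, and $K_0$ satisfies Lemma 2(iv).

**Lemma 5.** *For large $N$, $\nu\ge c$ and $L\ge c\,\Pi^\perp$.*

*Proof.* Consider a zero of $\Omega$ at which some transverse derivative of $\Omega$ is nonzero. By the implicit function theorem, each neighbourhood of it has $\delta(\Omega)$-measure bounded below, uniformly for large $N$. Apply this at $k_1=k$, $k_2=k_3$, with $|\sin k_2^{(2)}-\sin k^{(2)}|\ge1$. This gives $\nu\ge c$.

The operator $K_0$ is compact, so the spectrum of $L$ below $\inf\nu$ consists of eigenvalues. If there is no uniform gap, there are normalized eigenfunctions $g_N\perp\operatorname{Ran}\Pi$ with eigenvalues $e_N\to0$ along a sequence $N\to\infty$. The equation $(\nu-e_N+K'')g_N=-K'g_N$ bounds them in $L^\infty$. Lemma 2 then bounds them in $C^\beta$.

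After interpolation to $\mathbb T^3$, a subsequence converges uniformly to some $\omega^{-3}\varphi\ne0$, orthogonal to $\omega^{-2}$ and $\omega^{-3}$. By (13) and the first paragraph, $\varphi_1+\varphi_2=\varphi_3+\varphi_4$ in every collision in which $k_1$ and $k_2$ have different transverse velocities. We show that $\varphi\in\operatorname{span}\{1,\omega\}$, which is a contradiction.

Exchanging one component of $k_1$ and $k_2$ is a collision. By continuity, it follows that $\varphi(k)=\sum_j\psi_j(k^{(j)})$.

Now take $\{i,j\}=\{1,2\}$ or $\{1,3\}$. In the remaining direction, let the two phonons keep their components, with different velocities. Give them components $s\pm h$ in direction $i$ and $\pm a$ in direction $j$. We see that
$$\psi_i(s+h)+\psi_i(s-h)+\psi_j(a)+\psi_j(-a)$$
depends only on $s$ and on $\cos s\cos h+\cos a$.

For $s=0$ this is Cauchy's functional equation. So the even parts of the $\psi_j$ are affine in the cosine, with a common slope. After subtracting a combination of $1$ and $\omega$, we may assume that all $\psi_j$ are odd.

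The terms in $a$ now vanish, and a change of $a$ can compensate any change of $h$. So $\psi_i(s+h)+\psi_i(s-h)=2\psi_i(s)$. Averaging over $h$ gives $\psi_i=0$. $\square$

### 5.2 Inversion at fixed momentum

Let $D_p=-\ell d\,v_p+L_p$. For $p\ne0$, put
$$\Lambda=\chi\Pi+\Pi^\perp,\qquad\tilde D_p=\Lambda^{-1}D_p\Lambda^{-1}.$$
In the rest of §5, $o(1)$ refers to $\lambda\to0$, uniformly in $N\ge\lambda^{-8}$.

**Lemma 6.** *For small $\lambda$, the family $\tilde D_p^{-1}$ is admissible, and $L^{-1}\Pi^\perp$ is bounded on $L^2$ and on $H$. At $p=\pi/N$,*
$$\tilde D_p=L-v\Pi-\Pi v+o(1)\quad\text{in operator norm on }L^2.\tag{14}$$

*Proof.* The bracket in (7) vanishes at $\bar T\omega^{-2}$, so only $W_3$ or $W_4$ is varied. Accordingly write $D_p=\mathcal A_p+K_p$. The part $K_p$ comes from $W_3$ and satisfies Lemma 2(iv).

*The local part.* The operator $\mathcal A_p$ acts on each pair $(g(k),g(p-k))$ by a $2\times2$ matrix. Let $\Sigma=I(\omega^{-2},\omega^{-2},\omega^{-1})$. The collision terms of this matrix are smooth functions of $\omega,\omega'$, multiplied by $\Sigma(k,\pm\omega')$ or $\Sigma(k-p,\pm\omega)$. Replacing $k-p$ by $k$ in them gives their value at $p=0$, which is $\nu(k)$ times the identity.

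The function $\Sigma$ is $C^\beta$, and even in each component of $k$. The distances of $k^{(1)}$ and $k^{(1)}-p$ from $0$ differ by at most $C|\omega-\omega'|^{1/2}$. Hence
$$\mathcal A_p=\operatorname{diag}\big(\nu\mp i\ell(\omega-\omega')\big)+O(|\omega-\omega'|^{\beta/2}).\tag{15}$$
The error is at most $C\lambda^\beta(1+\ell|\omega-\omega'|)$. Therefore $|\mathcal A_p^{-1}|\le C(1+\ell|\omega-\omega'|)^{-1}$. Since $\omega-\omega'$ does not depend on the transverse variables, $\mathcal A_p^{-1}$ is also bounded on $H$.

*The $L^2$ bound for $\ell|p|\ge\Xi$.* We have $\omega-\omega'=4\sin(p/2)\sin(k^{(1)}-p/2)$. So
$$\|\mathcal A_p^{-1}K_p\|_{2\to2}\le C\theta+C_\theta\big\|(1+\ell|\omega-\omega'|)^{-1}\big\|_2\le C\theta+C_\theta(\Xi^{-1}+N^{-1})^{1/2}.$$
Fix $\theta$, and then $\Xi\ge1$, so that this is at most $\frac12$ for large $N$. Then $D_p^{-1}$ is bounded, and so is $\tilde D_p^{-1}=\Lambda D_p^{-1}\Lambda$.

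*The $L^2$ bound for $\ell|p|\le\Xi$.* Let $\xi=\ell p$. Consider first the equation $(L-i\xi v)g=F$, with $g=U+h$. Taking the real part of $\langle g,F\rangle$ gives
$$c\|h\|_2^2\le\|\Lambda g\|_2\|\Lambda^{-1}F\|_2.$$
By parity, $\Pi v\Pi=0$. So applying $\Pi^\perp$ to the equation gives
$$|\xi|\,\|vU\|_2\le\|\Pi^\perp F\|_2+C(1+|\xi|)\|h\|_2.$$
Since $\|vU\|_2\ge c|U|$, the two inequalities yield $\|\Lambda g\|_2\le C\|\Lambda^{-1}F\|_2$. The adjoint has the same form. So $\Lambda^{-1}(L-i\xi v)\Lambda^{-1}$ has a bounded inverse.

This operator differs from $\tilde D_p$ by $o(1)$, for three reasons.

- $\|L_p-L\|_{2\to2}\to0$ as $p\to0$, by (15) and Lemma 2(iv).
- The blocks of $\Lambda^{-1}L_p\Lambda^{-1}$ containing $\Pi$ are $O(|d/\chi|)=O(\lambda^2)$, by Lemma 4.
- The transport terms differ by $O(\ell p^2/|\chi|^2)=O(\lambda^2)$.

This proves the $L^2$ bound. It also proves (14), because $\xi\to0$ and $i\xi/\chi\to1$ at $p=\pi/N$.

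*Regularity.* Suppose $\tilde D_py=F$. Since $\Lambda^{-1}=1+\lambda^2d^{-1}\Pi$,
$$(\mathcal A_p+K_p)y=\Lambda F-\lambda^2d^{-1}D_p\Pi y .$$
By Lemma 4, the last term has $H$-norm at most $C\|y\|_2$. Split $K_p=K'+K''$. Invert $\mathcal A_p+K''$ by a Neumann series, which converges in both $L^2$ and $L^\infty$. This gives $\|y\|_\infty\le C\|F\|_\infty$. Then $K_py$ is bounded in $H$, so $\|y\|_H\le C\|F\|_H$. The same argument applies to $L^{-1}\Pi^\perp$.

Finally, $\Pi v_p\Pi$ is $d$ times a smooth operator, and $d/\chi=\lambda^2+d$. So the transport part of $\tilde D_p$ is $C\ell$-Lipschitz in $p$. The collision part is admissible by Lemma 4. The resolvent identity now gives the required continuity of $\tilde D_p^{-1}$ for $\ell|p-p'|\le1$. For larger separations it follows from boundedness. $\square$

### 5.3 The baths

Put $S_p\varphi=\sigma^{-2}(\varphi(k)+\varphi(p-k))$ and $B_p=S_pP_{\rm eq}'(0)$. Then $B_0\eta=\frac12\eta+O(\lambda^2|\eta|)$ for $\eta\in\operatorname{Ran}\Pi$. For sources, set $\|F\|'=\|\Pi F\|_{(2)}+\|\Pi^\perp F\|_{(1)}$.

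**Lemma 7.** *Given $F$ and $V_0,V_N\in\operatorname{Ran}\Pi$, there are unique $g=U+h$ and $\eta_0,\eta_N\in\operatorname{Ran}\Pi$ such that*
$$D_pg_p+\epsilon^2B_p(\eta_0+(-1)^n\eta_N)=F_p,\qquad U(b)=V_b\quad(b=0,N).\tag{16}$$
*They satisfy $\|g\|+|\eta|\le C(\|F\|'+|V|)$. The same holds in the weak norms with $q=2$.*

*Proof.* Let $\eta_\pm=\eta_0\pm\eta_N$. At $p=0$, the $\Pi$-part of the equation determines $\eta_+$. The $\Pi^\perp$-part then determines $h_0$.

For $p\ne0$, put $Z_p=\tilde D_p^{-1}(\Pi+\chi\Pi^\perp)B_p$, which is admissible. With $\pm=(-1)^n$, the equation says
$$\epsilon^{-2}\chi\Lambda g_p=\tilde D_p^{-1}(\epsilon^{-2}\chi\Lambda^{-1}F_p)-Z_p\eta_\pm.\tag{17}$$
The weights on $g$ and $F$ here are exactly those in $\|g\|$ and $\|F\|'$.

It remains to find $\eta_-$ and $U_0$ from the boundary conditions
$$\sum_{n\text{ odd}}U_p=\tfrac12(V_0-V_N),\qquad\sum_{n\text{ even}}U_p=\tfrac12(V_0+V_N).$$
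These sums are controlled by either norm, because $\sum\langle n\rangle^{1/8}|\zeta_n|^{-2}\le C$.

For fixed $n\neq0$, $\zeta_n\to i\pi n$ as $\epsilon\to0$. Let $G$ be bounded, with $|G(p)-G(p')|\le C|\ell(p-p')|^\beta$. By dominated convergence, uniformly over such $G$,
$$\sum_{n\text{ odd}}\zeta_n^{-2}G(p)+\tfrac14G(\pi/N)\to0\qquad(\epsilon\to0).\tag{18}$$

Let $\mathcal G=\Pi vL^{-1}v\Pi$. By Lemma 5, $c\le\mathcal G\le C$ on $\operatorname{Ran}\Pi$. By (14),
$$Z_{\pi/N}=-\tfrac12(1+L^{-1}v)\,\mathcal G^{-1}+o(1).\tag{19}$$
So the coefficient of $\eta_-$ in the first condition is $-\sum_{\rm odd}\zeta_n^{-2}\Pi Z_p=-\frac18\mathcal G^{-1}+o(1)$, which has a bounded inverse. This determines $\eta_-$. The second condition determines $U_0$. $\square$

## 6. The contraction

For any kernel $X$,
$$(\ell X\Gamma)_p=\tfrac12\epsilon\gamma\sum_be^{-ipb}X(b,k).$$
Also $\gamma\sum_n\langle n\rangle^{1/8}|\zeta_n|^{-1}\le CN^{-1/8}$. So $X\mapsto\ell X\Gamma$ maps order 1 to order 2 with norm $O(N^{-1/8})$, in the strong and the weak norms. By transposition, so does $X\mapsto\ell\Gamma X$.

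Let $V_b=(\Theta(b)-\bar T)\omega^{-2}$, so that $P_{\rm eq}(V_b)=\Theta(b)$. Define $\eta_b$ by
$$U(b)=V_b+\varrho\eta_b,\qquad\varrho=\epsilon/\gamma .$$
By hypothesis, $\varrho\to0$ as $N\to\infty$. By Lemma 4,
$$\mathcal B=\epsilon^2\sum_be^{-ipb}S_p\,\frac{P_{\rm eq}(V_b+\varrho\eta_b)-P_{\rm eq}(V_b)}\varrho+\mathcal B_1(g),$$
where $\mathcal B_1$ satisfies (10) with $j=2$ and constant $CN^{-1/8}$. The difference quotient equals $P'_{\rm eq}(0)\eta_b$ plus a function of $\eta_b$ that vanishes at $0$ and has derivative $O(\delta+\varrho|\eta|)$.

Since $\ell d(1-\chi)=\chi$, equation (8) is the system (16), with boundary data $V_b+\varrho\eta_b$ and source
$$F=\chi v_p\mathcal R(U)-\big[\mathcal C(f)-L_pg\big]-\big[\mathcal B-\epsilon^2B_p(\eta_0+(-1)^n\eta_N)\big].$$
The first two terms have no linear part. They have order 1, and their $\Pi$-parts have order 2. For the second term this is Lemma 4. For the first, note that $\Pi v_p\mathcal R$ is a slow field that vanishes at $p=0$ by parity.

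Let $x=(g,\eta)$ and $\|x\|=\|g\|+|\eta|$. Let $\mathcal M(x)$ be the solution of (16) with these data. Then $x^0=\mathcal M(0)$ solves the linear problem with $F=0$, and $\|x^0\|\le C_1\delta$.

Put $\mu=\varrho+N^{-1/8}$. By (10) and Lemma 7,
$$\|\mathcal M(x)-x^0\|\le C(\|x\|+\delta+\mu)\|x\|,$$
$$|\mathcal M(x)-\mathcal M(\tilde x)|_2\le C\big(\|x\|+|\tilde g|_\infty+\varrho|\tilde\eta|+\delta+\mu\big)|x-\tilde x|_2.\tag{20}$$

**Existence.** Take $\delta\le\delta_0$ and $N\ge N(\lambda)$. Then $\mathcal M$ preserves the ball $\|x\|\le2C_1\delta$ and contracts it in the weak norm. The ball is compact in that norm, by Arzelà–Ascoli. So $\mathcal M$ has a fixed point, and
$$\|g\|\le C\delta,\qquad\|g-g^0\|\le C\delta(\delta+\mu).\tag{21}$$

**Uniqueness.** Let $\tilde f=\mathcal E(U')+w'$ be any solution with $|U'|_{(0),\infty}+|w'|_{(1),\infty}\le c$. Its coordinates (9) are
$$\tilde U=U'+\Pi w',\qquad\tilde h=\Pi^\perp w'+\mathcal R(U')-\mathcal R(\tilde U)+\chi\mathcal R(\tilde U).$$
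Hence $|\tilde g|_\infty\le Cc$, and $\varrho|\tilde\eta_b|=|\tilde U(b)-V_b|\le C(c+\delta)$. For small $c$, (20) gives $\tilde f=f$.

This class contains the one in (c). Indeed $N^{\alpha/2}|d|\le C\langle n\rangle^{1/8}$, so (2) gives
$$|X|_{(1),\infty}\le C\lambda^2\|X\|_S,\qquad|X|_{(0),\infty}\le C\|X\|_E .$$
Moreover, $Q_0(T,A)$ differs from the corresponding $\mathcal E(U')$ by $d$ times a slow field. This proves (c).

**Reality.** Complex conjugation of $(Q,J)$ maps our solution to a solution in the same class. So $Q$ and $J$ are real. In the same way, they are invariant under the lattice reflections.

It follows that $\operatorname{Im}U=2\Pi\sigma^{-1}J$, which has order 1. Let $T,A$ be the real parameters of $\mathcal E(\operatorname{Re}U)$, and put $r=Q-Q_0(T,A)$. Identify $\operatorname{Ran}\Pi$ with $\mathbb C^2$ through the basis $\omega^{-2},\omega^{-3}$. Then Lemma 3 gives
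$$\|J\|_{(1)}+\|r\|_{(1)}\le C\delta,\qquad\|(T-\bar T,TA)-\operatorname{Re}U\|_{(0)}+\|TA-\bar TA\|_{(0)}\le C\delta^2.\tag{22}$$

## 7. The profile and Fourier's law

It remains to express these bounds in the norms of §1.2. In this section $o_N$ denotes any quantity that tends to $0$ as $N\to\infty$ for fixed $\lambda$.

**Lemma 8.** *Let $N\ge N(\lambda)$.*

(i) *Suppose the scalar sequence $X$ vanishes for even $n$, and $G(p)=N^2dX_p$ for odd $n$. Then $\|X\|_S\le C|G(\pi/N)|+o_N\|G\|_{C^\beta}$.*

(ii) *In general, $\|X\|_S\le C\ell^{1+\beta}\|X\|_{(1)}$. For scalar $X$, $\|X\|_S\le C\ell\|X\|_{(1)}$ and $\|X\|_E\le C\|X\|_{(0)}$.*

*Proof.* (i) Extend $G$ to a $C^\beta$ function on the circle. Let $\varpi$ be a 1-Lipschitz retraction of the circle onto $[-a,a]$, where $a=N^{-\alpha/8}$. In (2), take $X'=G\circ\varpi$ and $X''=N^{-\alpha/2}(G-G\circ\varpi)/d$. Then
$$\|X'\|_{C^\alpha}\le|G(0)|+Ca^{\beta-\alpha}\|G\|_{C^\beta},\qquad\|X''\|_{C^\alpha}\le CN^{-\alpha/2}a^{-2}\|G\|_{C^\beta}.$$

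(ii) The bounds at $p=0$ are immediate. For $p\ne0$,
$$N^2dX=\ell(1+\ell d)\,\epsilon^{-1}\zeta X,\qquad N^2d^2X=(1+\ell d)^2\zeta^2X .$$
So we must decompose $(1+\ell d)^jF$, for $j=1,2$ and $\|F\|_*\le1$. We may take $F$ real. On each parity class define
$$F'(p,k)=\min_{n'}\big(F_{n'}(k)+|\ell(p-p')|^\beta+\langle n'\rangle^{-1/2}\big).$$
Then $|F'|\le C$, $\|F'\|_{C^\beta}\le C\ell^\beta$ and $|F-F'|\le\langle n\rangle^{-1/2}$.

Put $F-F'$ into $X'''$. The term $((1+\ell d)^j-1)(F-F')$ is $O(\ell^2N^{-1/2})$. Its $C^\alpha$ norm on the lattice is therefore $O(\ell^2N^{\alpha-1/2})$, and we put it into $X'$.

There remains $(1+\ell d)^jF'$. In the scalar case, treat it as in (i). In general, put $F'$ into $X'$. The rest is a multiple of $d$, and goes into $X''$ with norm $o_N$. $\square$

**Proof of (a).** We have $V_0=-V_N$. So the linear solution $g^0$ has $\eta_+=0$ and vanishes for even $n$. For odd $n$, (17) gives
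$$\Lambda g^0_p=-\epsilon^2\chi^{-1}Z_p\eta_-,\qquad|\eta_-|\le C\delta.\tag{23}$$

Let $U^{\rm lin}=(T^{\rm lin}-\bar T)\omega^{-2}$. It also vanishes for even $n$. For odd $n$, $N^2d^2U^{\rm lin}_p=2(T_2-T_1)e^{-ip}\omega^{-2}$.

The functions $U^0$ and $U^{\rm lin}$ agree at $y=0$. Hence $G=\zeta^2(U^0-U^{\rm lin})$ satisfies $\sum_{\rm odd}\zeta_n^{-2}G(p)=0$. By (18), $|G(\pi/N)|\le o_N\delta$. Lemma 8(i), applied to $d(U^0-U^{\rm lin})$, gives
$$\|U^0-U^{\rm lin}\|_E\le o_N\delta.\tag{24}$$
Now (21), (22), (24) and Lemma 8(ii) give (a).

**Proof of (b).** The currents are linear in $f$. For $f_p\in\operatorname{Ran}\Pi$, the difference $f_p-f_p^{\mathsf T}$ contains a factor $d=(\lambda^2+d)\chi$. So for $p\neq0$ we can write $(j,j')_p=\mathcal J_p\Lambda f_p$, with $\mathcal J_p$ admissible. Define
$$\kappa=-(\lambda^2+d)^{-1}\mathcal J_pZ_p(\Pi Z_p)^{-1}\Big|_{p=\pi/N}.$$

Let $\omega_*=\int\omega^{-1}dk$. At $p=0$ the currents equal $-\int v\,(\omega^2,\ \omega-\omega_*\omega^2)f\,dk$. So by (19), as $\lambda\to0$,
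$$\lambda^2\kappa\,U=\big(\langle\omega^{-2},\mathcal GU\rangle,\ \langle\omega^{-3}-\omega_*\omega^{-2},\mathcal GU\rangle\big)+o(1)|U| .$$
The leading matrix is real. It and its inverse are bounded, because $c\le\mathcal G\le C$.

Let $(j,j')^0$ be the currents of $g^0$. By (23), for odd $n$,
$$N^2d\,\big[(j,j')^0+\kappa\,dU^0\big]_p=-\ell^2(\lambda^2+d)\big[\mathcal J_p+(\lambda^2+d)\kappa\Pi\big]Z_p\eta_- .$$
The right side has $C^\beta$ norm at most $C(\lambda)\delta$. It vanishes at $p=\pi/N$, by the definition of $\kappa$. Lemma 8(i) gives $\|(j,j')^0+\kappa\,dU^0\|_S\le o_N\delta$.

The expression $J$ has order 1. So (10), (21) and Lemma 8(ii) give
$$\|(j,j')-(j,j')^0\|_S\le C\ell\delta(\delta+o_N).$$
Combining this with (a), (22) and (24),
$$\|(j,j')+\kappa\,d(T,TA)\|_S\le C\ell\delta(\delta+o_N).$$
The currents and the profiles are real in position space, so we may replace $\kappa$ by its real part. Multiplying by $\kappa^{-1}$ gives the bound on $z$. This proves (b) and completes the proof of the Theorem. $\square$

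## References

[BK] J. Bricmont, A. Kupiainen, *On the derivation of Fourier's law for coupled anharmonic oscillators*, arXiv:math-ph/0605062. Published as *Towards a derivation of Fourier's law for coupled anharmonic oscillators*, Commun. Math. Phys. 274 (2007). Numbering refers to the arXiv version.

[BK2] J. Bricmont, A. Kupiainen, *Fourier's law from closure equations*, Phys. Rev. Lett. 98 (2007), 214301.

[BK3] J. Bricmont, A. Kupiainen, *Approach to equilibrium for the phonon Boltzmann equation*, arXiv:math-ph/0703014.

[CK] M. Cannone, G. Karch, *Smooth or singular solutions to the Navier–Stokes system?*, J. Differential Equations 197 (2004).

[GLM] P. Germain, J. La, A. Menegaki, *A review on the kinetic theory of oscillator chains*, arXiv:2606.01358.

[LMS] J. Lukkarinen, P. Mei, H. Spohn, *Global well-posedness of the spatially homogeneous Hubbard–Boltzmann equation*, arXiv:1212.2575.

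[LS] Y. Le Jan, A.-S. Sznitman, *Stochastic cascades and 3-dimensional Navier–Stokes equations*, Probab. Theory Related Fields 109 (1997).

[S] H. Spohn, *Collisional invariants for the phonon Boltzmann equation*, arXiv:math-ph/0605069.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
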